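\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_t}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem*{Rem}{Remark}
\newtheorem{Prob}{Problem}
\allowdisplaybreaks

\title{The Rank of a Block Hankel Matrix over a Finite Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve a problem of Comer and Kaltofen by counting the block Hankel matrices of each rank over a finite field. We deduce a sharp lower bound for the probability of full rank, and the limiting distribution of the corank.
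\end{abstract}

\maketitle

\section{Introduction}
We determine the number of block Hankel (equivalently, block Toeplitz) matrices of each rank over $\F$. For $1\times1$ blocks this was done by Daykin (1960) \cite{Day}, and other proofs appear in \cite{Elk,GGR,DG}. Comer and Kaltofen \cite{CK} counted the block Hankel matrices with generic rank profile, leaving the number of singular ones open. The other results we know of for larger blocks are nullity estimates, such as those of Eberly and Hovinen \cite{EH}, and counts for a single stack of Hankel matrices, such as Cherly's over $\mathbb{F}_2$ \cite{Che}. We work with a slightly larger class of matrices.

\begin{Def}
Let $a=(a_1,\ldots,a_p)$ and $b=(b_1,\ldots,b_m)$ be tuples of positive integers with sums $|a|$ and $|b|$. A \emph{mosaic Hankel matrix of type $(a,b)$} is an $|a|\times|b|$ matrix $(H_{ij})_{i\le p,\,j\le m}$ in which each $H_{ij}$ is an $a_i\times b_j$ Hankel matrix over $\F$. Its \emph{corank} is $\min(|a|,|b|)$ minus its rank. There are $q^{\sum_{i,j}(a_i+b_j-1)}$ such matrices, and $P_e(a,b)$ denotes the proportion with corank $e$.
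\end{Def}

For example, after a fixed permutation of rows and columns, the block Hankel matrices $(S_{i+j})_{0\le i<n,\,0\le j<n'}$ with $p\times m$ blocks $S_k$ are exactly the mosaic Hankel matrices with all $a_i=n$ and all $b_j=n'$.

\begin{Prob}[Comer--Kaltofen]\label{prob}
How many of the matrices $(S_{i+j})_{0\le i,j<n}$ with $S_k\in\F^{m\times m}$ are singular?
\end{Prob}

\noindent
Corollary \ref{square} gives the answer. It is a case of Theorem \ref{main}, which gives every $P_e(a,b)$. Throughout we write
\[
t=q^{-1},\qquad (z)_k=\prod_{i=0}^{k-1}(1-zt^i),\qquad \tbin{k}{j}=\frac{(t)_k}{(t)_j(t)_{k-j}}.
\]
For the matrices of Problem \ref{prob}, we deduce that $P_0\ge(t)_{2m-1}$ for all $n$ (Theorem \ref{bound}), and that, coefficient by coefficient,
\[
\lim_{n\to\infty}\sum_{e\ge0}P_ez^e=\frac{(t)_{2m-1}}{(t^{2m}z)_{2m-1}}\sum_{j=0}^{2m-1}\tbin{2m-1}{j}^2t^{j^2}z^j
\]
(Theorem \ref{limit}). This is the limit of Daykin's distribution when $m=1$. As $m\to\infty$ it tends to the corank law $(t)_\infty\sum_j t^{j^2}z^j/(t)_j^2$ of large unstructured matrices.

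In Section 2 we place the probability of nonsingularity in a larger family that satisfies a recursion, and in Section 3 we solve the recursion. The later sections draw the consequences. The recursion and the product solving it are known in other settings. The first is the relation between line bundles in the Hall algebra of the projective line \cite{Kap,BK}, or the straightening rule for Hall--Littlewood functions \cite[III.2]{Mac}. The second is the Gindikin--Karpelevich product from the theory of Eisenstein series \cite{Har,Kap}. We prove what we need about both.

\section{Recursion}
Let $L=\F((X^{-1}))$, $R=\F[X]$, $O=\F[[X^{-1}]]$ and $\mm=X^{-1}O$, so that $L=R\oplus\mm$. An element of $\mm$ is \emph{uniform} if its coefficients are independent and uniform in $\F$. For $\nu\in\mathbb{Z}^N$ put $X^{\nu}=\mathrm{diag}(X^{\nu_1},\ldots,X^{\nu_N})$, and write $k_+=\max(k,0)$.

\begin{Def}
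For $g\in\GL_N(L)$, let
\[
h(g)=\dim_{\F}\{\xi\in R^N: g\xi\in\mm^N\}.
\]
Let $U$ be an upper unitriangular $N\times N$ matrix whose entries above the diagonal are independent and uniform in $\mm$. For $\nu\in\mathbb{Z}^N$ with sum zero, let
\[
F(\nu)=\Pr\big(h(X^{-\nu}U)=0\big).
\]
\end{Def}

Clearly $h(\kappa g\gamma)=h(g)$ for $\kappa\in\GL_N(O)$ and $\gamma\in\GL_N(R)$, and $h(X^{-\nu})=\sum_i(\nu_i)_+$. If $\nu$ is weakly decreasing, then $X^{-\nu}UX^{\nu}\in\GL_N(O)$. This gives the base cases
\begin{equation}\label{base}
F(0)=1,\qquad F(\nu)=0\quad\text{if $\nu\ne0$ is weakly decreasing.}
\end{equation}

We start with $N=2$. By the Birkhoff decomposition \cite[II.1.6]{Ser}, each $g\in\GL_2(L)$ equals $\kappa X^{-(r,s)}\gamma$ with $\kappa\in\GL_2(O)$, $\gamma\in\GL_2(R)$ and unique integers $r\ge s$, the \emph{indices} of $g$. The next proposition is a form of Daykin's theorem.

\begin{Prop}\label{two}
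Let $u,v$ be integers with $d=v-u\ge0$, let $f$ be uniform in $\mm$, and put $g=X^{-(u,v)}\left(\begin{smallmatrix}1&f\\0&1\end{smallmatrix}\right)$. The indices of $g$ are $(v-j,u+j)$, where $0\le j\le d/2$ and
\[
\Pr(j\le e)=\min(1,q^{2e+1-d})\qquad\text{for all }e\ge0.
\]
\end{Prop}

\begin{proof}
For $0\le e\le d$, the number $q^{h(X^{v-e}g)}$ counts the pairs $(P,Q)\in R^2$ with
\[
\deg Q<e,\qquad \deg(P+fQ)<e-d.
\]
When $e=0$ only the zero pair qualifies, so both indices are at most $v$. Their sum is $-\deg\det g=u+v$, so they have the stated form.

We compute the expected number $Z_e$ of pairs in two ways. Fix $Q$ first. Then $P$ is determined, and the first $d-e$ coefficients of the fractional part of $fQ$ must vanish. For $Q\ne0$ this fractional part is uniform, being a surjective linear function of $f$. Hence
\[
Z_e=1+(q^e-1)q^{e-d}.
\]
Fix $f$ first instead. The number of pairs is then $q^{(e-j)_++(e+j-d)_+}$, which equals $q^{(e-j)_+}$ if $e\le\lceil d/2\rceil$. For $2e+1\le d$ the two counts give
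\[
(q-1)\Pr(j>e)=qZ_e-Z_{e+1}=(q-1)(1-q^{2e+1-d}).
\]
For $2e+1>d$ we always have $j\le e$.
\end{proof}

Fix $i<N$ and all entries of $\nu$ other than $\nu_i,\nu_{i+1}$. Write $F[u,v]$ for the value of $F$ when $(\nu_i,\nu_{i+1})=(u,v)$.

\begin{Lem}\label{recursion}
If $u<v$, then
\begin{equation}\label{rec}
F[u,v]=F[u+1,v-1]+t^{v-u-1}\big(F[v,u]-F[v-1,u+1]\big).
\end{equation}
Moreover, $F$ is the only real-valued function satisfying \eqref{base} and all the relations \eqref{rec}.
\end{Lem}

For example, $F(-1,1)=F(0,0)+t\big(F(1,-1)-F(0,0)\big)=1-t$.

\begin{proof}
Let $\mathcal N$ be the group of upper unitriangular matrices whose $(i,i+1)$ entry is zero. Write $\mathcal N(L)$, $\mathcal N(R)$, $\mathcal N(\mm)$ according to where the entries above the diagonal lie. Embed $\GL_2$ in rows and columns $i,i+1$; it normalizes $\mathcal N$. We have $U=VU'$, where $V=\left(\begin{smallmatrix}1&f\\0&1\end{smallmatrix}\right)$ with $f=U_{i,i+1}$, and $U'$ is Haar distributed in $\mathcal N(\mm)$ and independent of $f$. Put
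\[
F^\circ(\nu)=\Pr\big(h(X^{-\nu}U')=0\big).
\]
If $\nu_i\ge\nu_{i+1}$, then $X^{-\nu}VX^{\nu}\in\GL_N(O)$, and so $F(\nu)=F^\circ(\nu)$.

Clearing polynomial parts one superdiagonal at a time shows that the compact group $\mathcal N(\mm)$ acts simply transitively on $\mathcal N(L)/\mathcal N(R)$. Since $\mathcal N(L)$ is unimodular and $\mathcal N(R)$ is discrete, this quotient has a unique $\mathcal N(L)$-invariant probability measure, which must be the law of the coset of $U'$. By uniqueness it is preserved under conjugation by any $\gamma\in\GL_2(R)$. Thus $U'$ and $\gamma U'\gamma^{-1}$ have identically distributed cosets.

Now let $(\nu_i,\nu_{i+1})=(u,v)$ with $u\le v$, and condition on $f$. By Proposition \ref{two}, we have $X^{-\nu}V=\kappa X^{-\nu'}\gamma$, where $\kappa\in\GL_2(O)$, $\gamma\in\GL_2(R)$, and $\nu'$ has $(v-j,u+j)$ in place of $(u,v)$. Then
\[
h(X^{-\nu}U)=h(X^{-\nu'}\gamma U'\gamma^{-1}).
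\]
The right side depends only on the coset of $\gamma U'\gamma^{-1}$, so it vanishes with probability $F^\circ(\nu')=F(\nu')$. Averaging over $f$,
\begin{equation}\label{mix}
F[u,v]=\sum_{0\le e\le (v-u)/2}\Pr(j=e)\,F[v-e,u+e].
\end{equation}

If $v=u+1$, this says $F[u,v]=F[v,u]$, which is equivalent to \eqref{rec}. If $d=v-u\ge2$, apply \eqref{mix} also to $(u+1,v-1)$, and call its random variable $j'$. Proposition \ref{two} gives $\Pr(j'+1\le e)=\Pr(j\le e)$ for all $e\ge1$. So the law of $j$ is obtained from that of $j'+1$ by moving mass $t^{d-1}$ from $1$ to $0$. This is \eqref{rec}.

For uniqueness, order tuples lexicographically. If $\nu$ is not weakly decreasing, choose $i$ with $\nu_i<\nu_{i+1}$. Relation \eqref{rec}, read as $F[u,v]=F[v,u]$ when $v=u+1$, expresses $F(\nu)$ through strictly later tuples with entries in $[\min\nu,\max\nu]$. There are finitely many of these, so the process ends at the base cases.
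\end{proof}

It remains to connect $F$ with Hankel matrices. Permuting the $a_i$ or the $b_j$, or transposing, does not change $P_e(a,b)$. From now on we therefore assume
\[
a_1\le\cdots\le a_p,\qquad b_1\ge\cdots\ge b_m,\qquad \delta:=|b|-|a|\ge0.
\]

\begin{Prop}\label{hankel}
If $\delta=0$, then $P_0(a,b)=F(-a_1,\ldots,-a_p,b_1,\ldots,b_m)$.
\end{Prop}

\begin{proof}
Call this tuple $\nu$, and factor
\[
U=\begin{pmatrix}U_1&0\\0&U_2\end{pmatrix}\begin{pmatrix}I_p&S\\0&I_m\end{pmatrix}.
\]
The entries $S_{ij}=\sum_{k\ge0}s^{ij}_kX^{-k-1}$ are independent and uniform in $\mm$. The first $p$ entries of $\nu$ are weakly decreasing, and so are the last $m$. Hence $X^{-\nu}\mathrm{diag}(U_1,U_2)X^{\nu}\in\GL_N(O)$, and $h(X^{-\nu}U)$ is the dimension of the space of $(P,Q)\in R^p\times R^m$ with
\[
\deg Q_j<b_j,\qquad \deg\Big(P_i+\sum_jS_{ij}Q_j\Big)<-a_i.
\]
Here $P$ is determined by $Q$. Writing $Q_j=\sum_{l<b_j}Q_{jl}X^l$, the remaining conditions are $\sum_{j,l}s^{ij}_{k+l}Q_{jl}=0$ for all $i$ and $0\le k<a_i$. So $h(X^{-\nu}U)$ is the nullity of a uniformly random mosaic Hankel matrix of type $(a,b)$.
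\end{proof}

\section{Solution to the Recursion}
\begin{Def}
Let
\begin{align*}
G_N(w)&=\prod_{1\le i<j\le N}\frac{1-w_j/w_i}{1-qw_j/w_i},\\
K_N(w)&=G_N(tw_1,t^2w_2,\ldots,t^Nw_N)=\prod_{1\le i<j\le N}\frac{1-t^{j-i}w_j/w_i}{1-t^{j-i-1}w_j/w_i},
\end{align*}
expanded as power series in the ratios $w_{i+1}/w_i$. For $\nu\in\mathbb{Z}^N$ with sum zero, let $\Phi(\nu)$ be the coefficient $[w^\nu]K_N$.
\end{Def}

Explicitly, put $\varphi(0)=1$ and $\varphi(k)=q^k-q^{k-1}$ for $k\ge1$. A \emph{$\nu$-flow} is an array $(k_{ij})_{1\le i<j\le N}$ of nonnegative integers with $\sum_{j<i}k_{ji}-\sum_{j>i}k_{ij}=\nu_i$ for each $i$. There are finitely many, and
\begin{equation}\label{flows}
\Phi(\nu)=t^{\sum_i i\nu_i}\sum_{\nu\text{-flows}}\ \prod_{i<j}\varphi(k_{ij}).
\end{equation}

\begin{Lem}\label{solution}
We have $F=\Phi$.
\end{Lem}

\begin{proof}
Every monomial $w^\nu$ of $K_N$ has $\nu_1\le0$, so the only weakly decreasing exponent is $0$. The constant term is $1$. Thus $\Phi$ satisfies \eqref{base}.

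Exchanging $w_i$ and $w_{i+1}$ permutes the factors of $G_N$ other than the $(i,i+1)$ factor. Hence the coefficients of $(w_i-qw_{i+1})G_N$ change sign under this exchange. Write $g(\nu)=[w^\nu]G_N$. Comparing the exponents $(u+1,v)$ and $(v,u+1)$ gives
\[
g[u,v]-q\,g[u+1,v-1]=q\,g[v,u]-g[v-1,u+1].
\]
Up to a factor common to these four terms, $g[r,s]=q^s\Phi[r,s]$. Dividing by $q^v$ shows that $\Phi$ satisfies \eqref{rec}. Now apply Lemma \ref{recursion}.
\end{proof}

To reach the other ranks we add a random border.

\begin{Lem}\label{border}
Let $H$ be a fixed $n\times(n+\delta)$ matrix of rank $n-e$. Adjoin $k+\delta$ rows and $k$ columns, with all new entries independent and uniform in $\F$. The result is nonsingular with probability $(t)_k(t)_{k+\delta}/(t)_{k-e}$ if $k\ge e$, and is singular if $k<e$.
\end{Lem}

\begin{proof}
We may assume $H=\left(\begin{smallmatrix}I&0\\0&0\end{smallmatrix}\right)$. The Schur complement of $I$ in the bordered matrix is $\left(\begin{smallmatrix}0&A\\B&C\end{smallmatrix}\right)$, where $A,B,C$ are independent and uniform, of sizes $e\times k$, $(k+\delta)\times(e+\delta)$ and $(k+\delta)\times k$. It is nonsingular exactly when $A$ is surjective, $B$ is injective, and $C$ induces a bijection $\ker A\to\operatorname{coker}B$. This requires $k\ge e$, and then has probability
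\[
\frac{(t)_k}{(t)_{k-e}}\cdot\frac{(t)_{k+\delta}}{(t)_{k-e}}\cdot(t)_{k-e}.\qedhere
\]
\end{proof}

\begin{Thm}\label{main}
For $k\ge0$ let
\[
\nu^{(k)}=(\underbrace{-1,\ldots,-1}_{k+\delta},-a_1,\ldots,-a_p,b_1,\ldots,b_m,\underbrace{1,\ldots,1}_{k}).
\]
Then for every $e\ge0$, with $\Phi$ given by \eqref{flows},
\[
P_e(a,b)=\sum_{k=0}^{e}\frac{(-1)^{e-k}\,t^{\binom{e-k}{2}}}{(t)_{e-k}(t)_k(t)_{k+\delta}}\,\Phi(\nu^{(k)}).
\]
\end{Thm}

\begin{Cor}[Solution of Problem \ref{prob}]\label{square}
Let $\nu$ consist of $m$ entries $-n$ followed by $m$ entries $n$. Of the $q^{(2n-1)m^2}$ matrices in Problem \ref{prob}, exactly
\[
q^{(n-1)m^2}\sum_{\nu\text{-flows}}\ \prod_{1\le i<j\le 2m}\varphi(k_{ij})
\]
are nonsingular. This is a polynomial in $q-1$ with nonnegative integer coefficients.
\end{Cor}

\begin{proof}
Take $e=\delta=0$, and note that $\sum_i i\nu_i=nm^2$ in \eqref{flows}.
\end{proof}

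For example, when $m=2$ and $n=1$ there are five flows, with total weight
\[
2(q-1)^2+2(q-1)^3+q(q-1)^3=|\GL_2(\F)|.
\]

\begin{proof}[Proof of Theorem \ref{main}]
Every matrix with one row or one column is Hankel. So a uniform matrix of type $(a,b)$, bordered as in Lemma \ref{border}, is a uniform square mosaic Hankel matrix. Its type has $k+\delta$ ones placed before $a$ and $k$ ones placed after $b$. By Proposition \ref{hankel} and Lemma \ref{solution}, it is nonsingular with probability $\Phi(\nu^{(k)})$. Computing the same probability by first fixing the inner matrix gives
\[
\frac{\Phi(\nu^{(k)})}{(t)_k(t)_{k+\delta}}=\sum_{e=0}^{k}\frac{P_e(a,b)}{(t)_{k-e}}.
\]
Since $\sum_kz^k/(t)_k=1/(z)_\infty$, this is equivalent to
\begin{equation}\label{gf}
\sum_{e\ge0}P_e(a,b)z^e=(z)_\infty\sum_{k\ge0}\frac{\Phi(\nu^{(k)})}{(t)_k(t)_{k+\delta}}z^k.
\end{equation}
The theorem follows from Euler's expansion $(z)_\infty=\sum_k(-1)^kt^{\binom k2}z^k/(t)_k$.
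\end{proof}

\section{A Sharp Lower Bound}
We introduce a parameter into $K_N$ so that its variables can be removed one at a time.

\begin{Def}
For $0<c\le1$ and variables $x=(x_1,\ldots,x_r)$, $y=(y_1,\ldots,y_s)$, let
\[
W_c(x;y)=G_r(x)G_s(y)\prod_i\frac{1-cx_i}{1-x_i}\prod_j\frac{1-cy_j}{1-y_j}\prod_{i,j}\frac{1-ctx_iy_j}{1-cx_iy_j},
\]
expanded on the torus $|x_i|=\varepsilon^i$, $|y_j|=\varepsilon^j$, where $0<\varepsilon<t$. Put
\[
\psi_c(\alpha;\beta)=t^{\sum_i(i-1)\alpha_i+\sum_j(j-1)\beta_j}\,[x^\alpha y^\beta]W_c(x;y).
\]
\end{Def}

Note that $\psi_c(\alpha;\beta)=\psi_c(\beta;\alpha)$. For any position $l$, the substitution $w_l=1$, $w_{l-i}=1/x_i$, $w_{l+j}=y_j$ turns $K_N$ into $W_t(x_1,tx_2,t^2x_3,\ldots;y_1,ty_2,t^2y_3,\ldots)$. As $K_N$ is homogeneous of degree zero,
\begin{equation}\label{centre}
\Phi(\nu)=\psi_t(-\nu_{l-1},\ldots,-\nu_1;\ \nu_{l+1},\ldots,\nu_N).
\end{equation}

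\begin{Lem}\label{positive}
If $\alpha$ and $\beta$ are tuples of positive integers of lengths $r$ and $s$, then $\psi_c(\alpha;\beta)\ge(c)_{r+s}$. Equality holds if $r=0$ or $s=0$.
\end{Lem}

\begin{proof}
We use induction on $r+s$, the case $r=s=0$ being trivial. By symmetry assume $s\ge1$. Fix all variables except $y_1$ on the torus. Then $W_c$ is a rational function of $y_1$ that is bounded at infinity. Outside the circle $|y_1|=\varepsilon$ it has at most simple poles, at the distinct points $\zeta=1$ and $\zeta=1/(cx_i)$. Since $\beta_1\ge1$, the residue theorem gives
\[
[y_1^{\beta_1}]W_c=\sum_\zeta\zeta^{-\beta_1}\big((1-y_1/\zeta)W_c\big)\Big|_{y_1=\zeta}.
\]

The term $\zeta=1$ is $(1-c)W_{ct}(x;qy_2,\ldots,qy_s)$. Its contribution to $\psi_c(\alpha;\beta)$ is
\[
(1-c)\,\psi_{ct}(\alpha;\beta_2,\ldots,\beta_s)\ge(1-c)(ct)_{r+s-1}=(c)_{r+s}.
\]
If $r=0$, this is an equality and there are no other terms.

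For the term $\zeta=1/(cx_i)$, we combine the factors containing $y_1$ with those containing $x_i$. With $\rho=x_k/x_i$, we have
\begin{align*}
\frac{1-cx_i}{1-x_i}\cdot\frac{1-1/x_i}{1-1/(cx_i)}&=c,\\
\frac{1-t\rho}{1-\rho}\cdot\frac{1-1/\rho}{1-q/\rho}&=t&&(k<i),\\
\frac{1-t\rho}{1-\rho}\cdot\frac{1-\rho}{1-q\rho}&=\frac{1-t\rho}{1-q\rho}&&(k>i),\\
\frac{1-ctx_iy_j}{1-cx_iy_j}\cdot\frac{1-cx_iy_j}{1-cqx_iy_j}&=\frac{1-ctx_iy_j}{1-cqx_iy_j}&&(j\ge2).
\end{align*}
Writing $\hat x$ for $x$ with $x_i$ omitted, the term is therefore
\begin{equation}\label{extra}
(1-t)\,t^{i-1}c^{\beta_1+1}x_i^{\beta_1}\prod_{k>i}\frac{1-tx_k/x_i}{1-qx_k/x_i}\ \prod_{j\ge2}\frac{1-ctx_iy_j}{1-cqx_iy_j}\cdot W_c(\hat x;y_2,\ldots,y_s).
\end{equation}
Every fraction here, including those in $W_c$, has the form $(1-\lambda u)/(1-\mu u)$, where $0\le\lambda\le\mu$ and $u$ is a monomial with $|\mu u|<1$ on the torus. Such a fraction has nonnegative coefficients. So \eqref{extra} makes a nonnegative contribution to $\psi_c(\alpha;\beta)$.
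\end{proof}

\begin{Thm}\label{bound}
For every $q$ and every type $(a,b)$, the probability of full rank satisfies
\[
P_0(a,b)\ge\prod_{i=1}^{p+m-1}\big(1-q^{-\delta-i}\big),
\]
with equality if $m=1$.
\end{Thm}

\begin{proof}
Apply \eqref{centre} to $\nu^{(0)}$, with $l$ the position of $b_1$. The two tuples have positive entries and lengths $p+\delta$ and $m-1$. By Theorem \ref{main} and Lemma \ref{positive},
\[
P_0(a,b)=\Phi(\nu^{(0)})/(t)_\delta\ge(t)_{p+m+\delta-1}/(t)_\delta,
\]
with equality if $m=1$.
\end{proof}

Theorem \ref{limit} will show that the bound cannot be improved for any $q,p,m,\delta$.

\section{Special Case: $2\times2$ Blocks}
\begin{Prop}
The number of nonsingular matrices $(S_{i+j})_{0\le i,j<n}$ with $S_k\in\F^{2\times2}$ is
\[
q^{6n-8}(q-1)(q^2-1)\big(q^{2n+1}-q^{2n-2}+1\big).
\]
\end{Prop}

\begin{proof}
By \eqref{centre}, the proportion is $\Phi(-n,-n,n,n)=\psi_t(n,n;n)$. In the proof of Lemma \ref{positive}, the pole $\zeta=1$ contributes $(1-t)(t^2)_2=(t)_3$. For $i=1,2$ and $c=t$, the coefficient of $x_1^nx_2^n$ in \eqref{extra} is $(1-t)^2t^{n+i}$. The normalizing factor in $\psi_t$ is $t^n$. So the proportion is
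\[
(t)_3+(1-t)^2(1+t)t^{2n+1}=(1-t)(1-t^2)\big(1-t^3+t^{2n+1}\big),
\]
and we multiply by $q^{8n-4}$.
\end{proof}

For example, when $q=n=2$, there are $1392$ nonsingular and $2704$ singular matrices. In contrast with the scalar case, the proportion depends on $n$.

\section{The Limiting Distribution}
The borders in Theorem \ref{main} consist of ones, and for such exponents $\psi_c$ has a product generating function. We write $1^k$ for a tuple of $k$ ones. The following lemma is proved in Appendix \ref{app}.

\begin{Lem}\label{ones}
We have
\[
\sum_{k,l\ge0}\frac{\psi_c(1^l;1^k)}{(t)_k(t)_l}u^kv^l=\frac{(cu)_\infty(cv)_\infty}{(u)_\infty(v)_\infty(cuv)_\infty}.
\]
\end{Lem}

\begin{Thm}\label{limit}
Fix $q,p,m,\delta$, and put $M=p+m-1$. As all the $a_i$ and $b_j$ tend to infinity, each $P_e(a,b)$ has a limit $\pi_e$. These limits sum to $1$, and
\[
\sum_{e\ge0}\pi_ez^e=\frac{(t^{\delta+1})_M}{(t^{M+1}z)_M}\sum_{j=0}^{M}\tbin{M}{j}t^{j(j+\delta)}z^j\prod_{i=0}^{j-1}\frac{1-t^{M-\delta-i}}{1-t^{\delta+1+i}}.
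\]
\end{Thm}

\begin{proof}
Fix $k$, and let $\nu=\nu^{(k)}$ have length $N$. In the variables $z_r=w_{r+1}/w_r$ we have $\Phi(\nu)=[\prod_r z_r^{d_r}]K_N$, where
\[
d_r=\nu_{r+1}+\cdots+\nu_N=-(\nu_1+\cdots+\nu_r).
\]
Call the $M+1$ positions holding the $-a_i$ and $b_j$ \emph{inner}. Let $I$ be the set of the $M$ indices $r$ for which $r$ and $r+1$ are both inner. Then $d_r\to\infty$ for $r\in I$, while the other $d_r$ do not depend on $a,b$.

Put $\widetilde K=K_N\prod_{r\in I}(1-z_r)$. Its denominators are $1-z_r$ with $r\notin I$, and $1-t^{j-i-1}z_i\cdots z_{j-1}$ with $j-i\ge2$. So its power series converges absolutely when $|z_r|\le1$ for $r\in I$ and $|z_r|\le1/2$ for $r\notin I$. Division by $1-z_r$ replaces coefficients by their partial sums. Hence $\Phi(\nu)$ tends to the coefficient of $\prod_{r\notin I}z_r^{d_r}$ in the series obtained from $\widetilde K$ by setting $z_r=1$ for all $r\in I$.

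This makes the inner variables $w_i$ equal, and we take them to be $1$. Reading outwards, name the variables on the left $1/x_1,1/x_2,\ldots$ and those on the right $y_1,y_2,\ldots$. Put $c=t^{M+1}$. The factors joining two inner positions telescope to $(t)_M$. Those joining $y_j$ to the inner positions telescope to $(1-ct^{j-1}y_j)/(1-t^{j-1}y_j)$, and likewise for $x_i$. The positions of $x_i$ and $y_j$ are $i+j+M$ apart. So $\widetilde K$ becomes $(t)_MW_c(x_1,tx_2,\ldots;y_1,ty_2,\ldots)$, and
\[
\Phi(\nu^{(k)})\longrightarrow(t)_M\,\psi_c(1^{k+\delta};1^k).
\]

By Theorem \ref{main} the limits $\pi_e$ exist. Write
\[
{}_2\phi_1(A,B;C;z)=\sum_{i\ge0}\frac{(A)_i(B)_i}{(t)_i(C)_i}z^i.
\]
From \eqref{gf}, Lemma \ref{ones} and the $q$-binomial theorem $(cu)_\infty/(u)_\infty=\sum_i(c)_iu^i/(t)_i$, we get
\begin{align*}
\sum_e\pi_ez^e&=(t)_M\frac{(z)_\infty}{(cz)_\infty}\sum_{i\ge0}\frac{(c)_i(c)_{i+\delta}}{(t)_i(t)_{i+\delta}}z^i\\
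&=(t^{\delta+1})_M\frac{(z)_\infty}{(cz)_\infty}\,{}_2\phi_1(c,ct^\delta;t^{\delta+1};z).
\end{align*}
Heine's transformation \cite[(III.3)]{GR} states that
\[
{}_2\phi_1(A,B;C;z)=\frac{(ABz/C)_\infty}{(z)_\infty}\,{}_2\phi_1(C/A,C/B;C;ABz/C).
\]
It gives
\[
\sum_e\pi_ez^e=\frac{(t^{\delta+1})_M}{(t^{M+1}z)_M}\,{}_2\phi_1\big(t^{\delta-M},t^{-M};t^{\delta+1};t^{2M+1}z\big).
\]
This is the stated formula, because
\begin{align*}
\frac{(t^{-M})_j}{(t)_j}&=(-1)^jt^{\binom j2-Mj}\tbin{M}{j},\\
(t^{\delta-M})_j&=(-1)^jt^{\binom j2+(\delta-M)j}\prod_{i=0}^{j-1}(1-t^{M-\delta-i}).
\end{align*}
Its value at $z=1$ is $1$, by the $q$-Chu--Vandermonde sum \cite[(II.7)]{GR}
\[
{}_2\phi_1(A,t^{-M};C;Ct^M/A)=\frac{(C/A)_M}{(C)_M}.\qedhere
\]
\end{proof}

\begin{Rem}
The limit depends on $p$ and $m$ only through $p+m$, and not on the relative sizes of the $a_i$ and $b_j$. Its constant term is the bound of Theorem \ref{bound}. The formula in the introduction is the case $\delta=0$, $p=m$.
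\end{Rem}

\appendix
\section{Proof of Lemma \ref{ones}}\label{app}
\begin{proof}
Let $f=\sum_jf_jx^j$ be a power series with $f_0=1$ over a commutative real algebra. Let $E=\sum_jE_ju^j$ be the unique series with $E_0=1$ and $E(u)=f(u)E(tu)$. We claim that
\begin{equation}\label{column}
t^{\binom k2}\,[x_1\cdots x_k]\ G_k(x)\prod_{i=1}^kf(x_i)=(t)_kE_k.
\end{equation}
This is a form of the evaluation of the one-column Hall--Littlewood function \cite[III.2]{Mac}, and we prove it by induction. It is trivial for $k=0$. For $k+1$ variables, apply the claim to $x_2,\ldots,x_{k+1}$ and the series
\[
f(x)\frac{1-x/x_1}{1-qx/x_1},
\]
for which $E(u)$ is replaced by $E(u)/(1-qu/x_1)$. The left side of \eqref{column} for $k+1$ becomes
\[
t^k(t)_k\,[x_1]\ f(x_1)\sum_{j=0}^kq^jx_1^{-j}E_{k-j}=(t)_k\sum_{j=0}^kf_{j+1}t^{k-j}E_{k-j}.
\]
By the equation defining $E$, the last sum is $(1-t^{k+1})E_{k+1}$. This proves \eqref{column}.

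Now apply \eqref{column} to the variables $y_1,\ldots,y_k$ of $W_c$, with
\[
f(y)=\frac{1-cy}{1-y}\prod_{i=1}^l\frac{1-ctx_iy}{1-cx_iy},\qquad E(u)=\frac{(cu)_\infty}{(u)_\infty}\prod_{i=1}^l\frac{1}{1-cx_iu}.
\]
This gives
\[
\frac{\psi_c(1^l;1^k)}{(t)_k}=[u^k]\ \frac{(cu)_\infty}{(u)_\infty}\ t^{\binom l2}\,[x_1\cdots x_l]\ G_l(x)\prod_{i=1}^l\frac{1-cx_i}{(1-x_i)(1-cux_i)}.
\]
The lemma follows on applying \eqref{column} once more, to $x_1,\ldots,x_l$, with
\[
f(x)=\frac{1-cx}{(1-x)(1-cux)},\qquad E(v)=\frac{(cv)_\infty}{(v)_\infty(cuv)_\infty}.\qedhere
\]
\end{proof}

\end{document}
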